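\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Inserting any number of atoms into a single optical micropotential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two atoms have been placed in one well of a standing wave dipole trap with a detected success rate of $16~\%$ [Y.~Miroshnychenko {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 97}, 243003 (2006)]. Here, we show theoretically that a string of $N$ identical bosonic atoms can be inserted into the motional ground state of one well with a success rate arbitrarily close to unity. In the Bose-Hubbard model with a fixed interaction energy $U$ and sufficiently fast control of the wells, this takes a time of at most $C\hbar/U$, where $C$ depends neither on $N$ nor on the tolerated error. No additional atoms, wells, or measurements are needed. For two atoms, we determine the highest success rate possible in a given time, and we find three rectangular pulses which succeed with certainty at a finite tunnelling rate.
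\end{abstract}

\maketitle

A known number of atoms sharing one optical micropotential is the starting point for building single molecules, for studying few-body collisions, and for assembling a condensate from its constituents. Ideally, the atoms should all arrive, they should all occupy the motional ground state, and their preparation should be fast on the time scale set by their interaction.

Miroshnychenko {\it et al.}\ carried one thermal caesium atom into the well of a second one with optical tweezers \cite{Miro}. Their success rate of $16^{+4}_{-3}~\%$ was mainly limited by the positioning precision. Merging tightly focused tweezers has since led to spin entanglement \cite{Kaufman} and to single molecules \cite{Molecules}. A recent experiment reports a transfer fidelity above $95~\%$, accompanied by heating \cite{Biagioni}. For identical atoms, however, even perfect positioning is not enough: without interactions, two atoms from separate wells reach the same motional state at most half of the time.

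Interactions remove this obstacle, but they take time to act. One can melt an array of atoms adiabatically \cite{Olshanii}, as recently done with up to 50 atoms \cite{Eckner}, or drive number-selective tunnelling resonances \cite{Cheinet}. The closest theoretical work uses such resonances to gather the bosons of a unit-filled lattice on single sites \cite{Kuwahara,Rubiliani}. There, tunnelling is the limited resource. If the interaction energy $U$ is fixed instead, resolving a resonance takes a time of at least about $\hbar/U$ for each atom moved. To our knowledge, the duration of all earlier schemes, in units of $\hbar/U$, grows with the number of atoms $N$. Photon number states can be prepared faster with the help of strong coherent drives \cite{Lingenfelter,Li}, but a closed string of single atoms has no such source of particles.

Here, we prove that this growth can be avoided. We set $\hbar=1$ and denote by $p$ the probability of finding all atoms in the ground state of one well after a time $T$. There is a constant $C$ such that, for every $N\geq2$ and every $\epsilon>0$, a suitable sequence of single-particle manipulations achieves
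\begin{equation}\label{eq:main}
p\geq1-\epsilon,\qquad UT\leq\min\{C,\;11\lceil\log_2N\rceil\}.
\end{equation}
The idea is that the atoms already collected can be used to amplify the collisional phase shifts, without introducing any error. Large groups of atoms then merge so much faster than small ones that the durations form a convergent series. All our results are analytical statements about the following model; we report no experiment.

We consider a chain of wells, each with one motional state,
\begin{align}
H&=\sum_i\big[\Delta_i(t)n_i-J_i(t)(a_i^\dagger a_{i+1}+\mathrm{h.c.})\big]+W,\nonumber\\
W&=\frac U2\sum_i n_i(n_i-1).\label{eq:H}
\end{align}
Here, $a_i$ annihilates an atom in well $i$, and $n_i=a_i^\dagger a_i$. The interaction $U>0$ is always on. The tunnelling rates $J_i$ and the offsets $\Delta_i$ are our controls. As is customary in the theory of interaction-limited control \cite{Control}, their strength is not restricted. The initial state is $|1,\dots,1\rangle$ and the target is $|N,0,\dots,0\rangle$. Without $W$, atom $j$ reaches the target well with some amplitude $v_j$, where $\sum_j|v_j|^2\leq1$. The inequality of arithmetic and geometric means then gives
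\begin{equation}\label{eq:linear}
p=N!\prod_j|v_j|^2\leq N!/N^N .
\end{equation}

We first treat two atoms, allowing any number of empty wells. In the interaction picture with respect to the controls, the state evolves under an operator with eigenvalues $0$ and $U$. Its energy uncertainty is thus at most $U/2$. This uncertainty is the speed of the state when distances are measured by the angle $\arccos|\langle\psi|\psi'\rangle|$ \cite{Anandan}. According to Eq.~(\ref{eq:linear}), the target lies at an angle of at least $\pi/4$ from the initial state in this picture. The triangle inequality yields
\begin{equation}\label{eq:limit}
p\leq\cos^2\Big(\frac\pi4-\frac{UT}2\Big)=\frac{1+\sin UT}{2}
\end{equation}
for $UT\leq\pi/2$. Certain insertion therefore requires $T\geq\pi/(2U)$.

Two wells suffice to reach this limit. Let $|z\rangle=|1,1\rangle$ and $|x\rangle,|y\rangle=(|2,0\rangle\pm|0,2\rangle)/\sqrt2$, so that the target is $(|x\rangle+|y\rangle)/\sqrt2$. With offsets $\pm\Delta/2$,
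\begin{equation}
H-U=-U|z\rangle\langle z|+\big(\Delta|y\rangle\langle x|-2J|z\rangle\langle x|+\mathrm{h.c.}\big).
\end{equation}
We apply a tunnelling pulse of length $t_1$, an offset pulse of length $t_2$, and another tunnelling pulse of length $t_3$. Fix any $J\geq U$, and put $\Omega=(4J^2+U^2/4)^{1/2}$ and $\kappa=U/(2\Omega)\leq1/\sqrt{17}$. Propagating the target backwards through the last pulse, with $\vartheta=\Omega t_3$, gives the amplitudes $c_y=1/\sqrt2$ and
\begin{align}
c_x&=e^{-i\kappa\vartheta}(\cos\vartheta+i\kappa\sin\vartheta)/\sqrt2,\nonumber\\
c_z&=-ie^{-i\kappa\vartheta}\sqrt{1-\kappa^2}\,\sin\vartheta/\sqrt2 .\label{eq:back}
\end{align}
The real part of $c_x$ changes sign between $\vartheta=\pi/2$ and $\pi$, and we choose $\vartheta$ at a zero. There, $|\cot\vartheta|=\kappa\tan\kappa\vartheta\leq\kappa$, whence $|c_z|^2\geq4/9$. The first pulse lowers the population of $|z\rangle$ from $1$ to $\kappa^2\leq1/17$ as $\Omega t_1$ goes from $0$ to $\pi/2$. We stop it when this population equals $|c_z|^2$.

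The offset pulse turns $|x\rangle$ into $\cos\beta|x\rangle-i\sin\beta|y\rangle$, with $\beta=\Delta t_2$. Since $c_x$ is imaginary and $c_y$ is real, this vector is parallel to $c_x|x\rangle+c_y|y\rangle$ for a suitable $\beta$. Meanwhile, $|z\rangle$ acquires the factor $e^{iUt_2}$, so that $t_2$ adjusts the one remaining relative phase. We can take $0<Ut_2\leq\pi$, because $\beta\to\beta+\pi$ supplies a sign. The state now equals that of Eq.~(\ref{eq:back}) up to a global phase. Hence,
\begin{equation}\label{eq:two}
p=1,\qquad T\leq\frac\pi U+\frac{3\pi}{4J}.
\end{equation}
For $U=2\pi\times100$~Hz and $J=2\pi\times150$~Hz, for example, $T\leq7.5$~ms.

For $J/U\to\infty$, the tunnelling pulses become instantaneous and Eq.~(\ref{eq:back}) tends to $(|y\rangle-i|z\rangle)/\sqrt2$. With $\beta=-\pi/2$, the first two pulses prepare $(e^{iUt_2}|z\rangle-|y\rangle)/\sqrt2$. The squared overlap of these states is $(1+\sin Ut_2)/2$. The bound (\ref{eq:limit}) is thus sharp over its entire range.

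In order to handle more atoms, we reshape the interaction by averaging \cite{Average}. Any unitary mixing $V$ of the modes $a_i$ is a finite product of tunnelling and offset pulses \cite{Reck}, and takes arbitrarily little time. A waiting period between $V$ and $V^\dagger$ realizes the Hamiltonian $V^\dagger WV$. By the Lie-Trotter formula, rapid alternation realizes any weighted average of such Hamiltonians, plus any single-particle term. Disjoint sets of wells can be treated independently and simultaneously.

We will construct a finite sequence of mode mixings and averaged Hamiltonians which gives exactly $p=1$, and we call $U$ times its duration the ``cost''. Since the Hilbert space is finite-dimensional, real pulses reproduce this sequence to any accuracy with arbitrarily little extra time. This is why $\epsilon$ does not enter the duration in Eq.~(\ref{eq:main}).

For two wells with annihilation operators $a$ and $b$, we use the spin operators $S_z=(n_a-n_b)/2$ and $S_x+iS_y=a^\dagger b$. With $s=n_a+n_b$, one has $\mathbf S^2=s(s+2)/4$ and
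\begin{equation}
W=US_z^2+Us(s-2)/4 .
\end{equation}
Mode mixings rotate $\mathbf S$. Averaging over three orthogonal axes gives
\begin{equation}\label{eq:idle}
H_\mathrm{idle}=Us(s-1)/3 ,
\end{equation}
which freezes any state of a pair of wells with definite $s$. We apply it whenever such a pair has to wait.

Our first operation adds or removes a single atom. It is a number-conserving version of the blockade of Ref.~\cite{Lingenfelter}. We average $(S_x+S_z)^2/2$ and $S_y^2$ with weights $2/3$ and $1/3$, and add a tunnelling term. At fixed $s$, the result is, up to a constant,
\begin{equation}\label{eq:add}
H_1=\frac U3\big[S_xS_z+S_zS_x-(s-3)S_x\big].
\end{equation}
Its only nonzero matrix elements connect $n_b=k$ and $n_b=k+1$. They equal $(U/3)(1-k)\sqrt{(k+1)(s-k)}$, which vanishes for $k=1$. The states $|s,0\rangle$ and $|s-1,1\rangle$ thus form a closed two-level system, and are exchanged at the cost $3\pi/(2\sqrt s)$.

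Our second operation is a ``turnstile'', in which one auxiliary atom passes other atoms between two wells, much as a two-level atom fills a cavity in Ref.~\cite{Law}. We take four wells and let $W$ act on the orthonormal modes $(a+\sigma b+\tau c+\sigma\tau d)/2$, with $\sigma,\tau=\pm1$. We then average over all phase shifts of the wells which obey $\phi_a+\phi_c=\phi_b+\phi_d$. The only off-diagonal terms to survive are $a^\dagger c^\dagger bd$ and its adjoint. Each of the four modes contributes $U/8$ to their coefficient, so that
\begin{equation}\label{eq:turn}
H_2=\frac U2\big(a^\dagger c^\dagger bd+\mathrm{h.c.}\big)+f(n_a,n_b,n_c,n_d),
\end{equation}
with a quadratic polynomial $f$.

Suppose that $d$ holds one atom and $c$ is empty. The state $|n_a,n_b,0,1\rangle$ then forms a closed two-level system with $|n_a+1,n_b-1,1,0\rangle$. An offset on $c$ makes the two levels resonant, and the complete transfer costs $\pi/\sqrt{(n_a+1)n_b}$. We swap $c$ and $d$ at no cost and repeat. If $b$ initially holds $L\leq s/2$ of the $s$ atoms in $a$ and $b$, emptying it costs
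\begin{align}
\sum_{k=1}^L\frac{\pi}{\sqrt{k(s+1-k)}}&\leq2\pi\arcsin\sqrt{\frac L{s+1}}\nonumber\\
&\leq\pi^2\sqrt{\frac{L}{2s}} .\label{eq:sum}
\end{align}
Here, we bounded the sum of decreasing terms by an integral and used the convexity of the arcsine. A sum of this type gives the tunnelling time in Ref.~\cite{Rubiliani}. In our case, the transitions are isolated by conservation laws, so that no time is spent on resolving them. The reversed sequence splits off $L$ atoms at the same cost. If the auxiliary atom is absent, either sequence leaves $n_a$ and $n_b$ unchanged.

These two operations already merge any two groups, $|m,n\rangle\to|s,0\rangle$, where $m\geq n\geq1$ and $s=m+n$. For $n=1$ we use $H_1$ alone. Otherwise, we take one atom out of the smaller group, use it to pass the other $n-1$ atoms through the turnstile, and finally add it to the rest. The cost is at most
\begin{equation}\label{eq:eleven}
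\frac{3\pi}{2\sqrt2}+\frac{\pi^2}2+\frac{3\pi}4<11 ,
\end{equation}
and the $s$ wells from which the atoms originate suffice. We now divide the string into parts of $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ atoms, collect both parts simultaneously by recursion, and merge them. This takes $\lceil\log_2N\rceil$ rounds and proves the logarithmic bound in Eq.~(\ref{eq:main}).

For the constant bound, the cost of a merger has to decrease with $s$. Large occupations are known to speed up bosonic gates \cite{Kuwahara}. Here, the faster mergers must also remain exact, because all $N-1$ of them have to succeed. We achieve this with an ``amplified phase gate''. Its control is a qubit, i.e., one atom in two wells, with $q=0,1$ the occupation of the second well. Single-qubit gates are mode mixings and cost nothing. Its target is a pair of wells $a,b$ in any state with definite $n_a+n_b$. It also uses a reservoir well holding exactly $R\geq4$ atoms, an empty well $e$, and one spare well for the turnstile.

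The gate has three steps. First, we use the second well of the qubit as the entrance of the turnstile, and run the sequence which moves $L=\lceil R^{1/3}\rceil$ atoms from the reservoir to $e$. The atoms move only if the qubit atom is present, so that $n_e=Lq$.

Second, we apply the average (\ref{eq:idle}) to the wells $e$ and $a$ for a time $t$, while $b$ evolves under its own interaction. The part of the Hamiltonian which depends on the state of the target is
\begin{equation}
\frac{2U}3n_en_a+\Big(\frac U3+\frac U2\Big)S_z^2 ,
\end{equation}
apart from a term linear in $S_z$, which we cancel with an offset. We then apply $U(S_x^2+S_y^2)/2=\mathrm{const}-US_z^2/2$ to the target for a time $5t/3$. This removes the $S_z^2$ term exactly. What remains is the phase $\varphi qn_a$, with $\varphi=2ULt/3$, obtained at the cost $8Ut/3=4\varphi/L$.

Third, we run the turnstile backwards, which restores the reservoir for both values of $q$. All other phases acquired in the three steps depend only on $q$ and are removed by a single-qubit gate. For any $0\leq\varphi<2\pi$, we have thus realized $\exp(-i\varphi qn_a)$ at a cost of at most
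\begin{equation}\label{eq:gate}
2\pi^2\sqrt{\frac L{2R}}+\frac{8\pi}L=O(R^{-1/3}).
\end{equation}
With a second qubit as the target and $\varphi=\pi$, this is a controlled-$Z$ gate. Exact Toffoli gates are therefore available at the same order of cost \cite{Barenco}.

Next, we use these gates to give an arbitrary phase to one chosen number state $n_a=k$ of a pair of wells holding at most $s$ atoms. We follow the construction of H\o yer and \v Spalek \cite{Hoyer}. Let $\ell=\lceil\log_2(s+1)\rceil$, and prepare $2\ell$ qubits with $q=0$. To qubit $j=0,\dots,\ell-1$, we apply $\exp[-i\pi q(n_a-k)/2^j]$ between two Hadamard gates. If $n_a=k$, all of these qubits return to $q=0$. Otherwise, $n_a-k$ is an odd multiple of $2^j$ for some $j<\ell$, and that qubit is flipped with certainty. A chain of $O(\ell)$ Toffoli gates records in one of the remaining qubits whether the first $\ell$ are all zero. We apply the desired phase to that qubit and undo the computation. This ``selective phase'' costs $O(R^{-1/3}\log s)$ and restores the qubits and the reservoir.

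We can now merge two large groups $|m,n\rangle$, again with $m\geq n\geq1$ and $s=m+n$. Put $R=\lceil s^{9/10}\rceil$, and let $s$ be so large that $R+2\ell\leq s/4$. The $4\ell+5$ wells we need are then available among the original $s$. From the larger group, we extract $2\ell$ qubit atoms by means of $H_1$, at the cost $O(s^{-1/2}\log s)$. One of them then serves to split off the reservoir through the turnstile, at the cost $O(\sqrt{R/s})$. This leaves a state $|m',n\rangle$ with $s'=m'+n$ atoms.

We compare it with the state
\begin{equation}
|\Phi\rangle=\frac1{\sqrt{s'!}}\Big(\sqrt{\frac{m'}{s'}}\,a^\dagger+\sqrt{\frac n{s'}}\,b^\dagger\Big)^{s'}|0,0\rangle ,
\end{equation}
which differs from $|s',0\rangle$ only by a mode mixing. In $|\Phi\rangle$, the number $n_a$ is binomially distributed. Its mean and its most likely value are $m'$, and its variance is at most $s'/4$. By Chebyshev's inequality, the at most $3\sqrt{s'}$ values with $|n_a-m'|<\sqrt{s'}$ carry a probability of at least $3/4$. Therefore,
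\begin{equation}\label{eq:overlap}
\sin^2\alpha\equiv|\langle\Phi|m',n\rangle|^2\geq\frac1{4\sqrt s}.
\end{equation}

Exact amplitude amplification \cite{Brassard} converts one state into another of known overlap $\sin\alpha$, without error, in at most $\pi/(4\alpha)+1$ rounds. Each round applies a suitable phase to each of the two states, leaving its orthogonal complement unchanged. The method has been used in this way to design preparations of Dicke states \cite{Dicke}. In our case, both operations are selective phases, the one for $|\Phi\rangle$ being enclosed between two mode mixings. We thus reach $|\Phi\rangle$ after $O(s^{1/4})$ rounds and rotate it into $|s',0\rangle$. Finally, we return the reservoir through the turnstile and add the qubit atoms one by one. The entire merger $|m,n\rangle\to|s,0\rangle$ is exact and costs
\begin{equation}\label{eq:fast}
O\Big(\frac{\log s}{\sqrt s}+\sqrt{\frac Rs}+\frac{s^{1/4}\log s}{R^{1/3}}\Big)=O\Big(\frac{\log s}{s^{1/20}}\Big).
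\end{equation}

The finitely many smaller values of $s$ are covered by Eq.~(\ref{eq:eleven}). Hence there is a constant $K$ such that every merger costs at most $Ks^{-1/25}$. In our recursion, the total cost is the largest sum of costs along a chain of successive mergers. Since $\lceil s/2\rceil\leq2s/3$ for $s\geq2$, the group size grows by a factor of at least $3/2$ at each step of such a chain. For every $N$, the total cost is therefore at most
\begin{equation}
K\sum_{j=0}^\infty\Big(\frac23\Big)^{j/25}<\infty .
\end{equation}
Taking $C$ larger than this sum completes the proof of Eq.~(\ref{eq:main}).

The price of larger $N$ and smaller $\epsilon$ is faster control. Our sequence has polynomially many stages in $N$, each an average of Hamiltonians of norm $O(UN^2)$. Dividing a stage of length $t$ into $M$ Trotter steps causes an error $O(U^2N^4t^2/M)$. Mode mixings of total length $t'$ add an error $O(UN^2t')$. It therefore suffices that $J_i/U$, $|\Delta_i|/U$, and the number of pulses grow polynomially with $N/\epsilon$. At a fixed maximum tunnelling rate, the atoms of course need a growing time to cross the chain. Equation~(\ref{eq:main}) then applies to a correspondingly weak interaction, and states that a bounded collisional phase $UT$ is enough.

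Several limitations should be kept in mind. Equation~(\ref{eq:H}) requires the tunnelling and interaction energies to be small compared with the vibrational level spacing, and it neglects three-body loss. We have not optimized $C$, and our fast merger only applies for $s\gtrsim10^6$. It settles a question of principle, while the sequences leading to Eqs.~(\ref{eq:two}) and (\ref{eq:eleven}) are the ones relevant to a few atoms. We have proved optimality only for $N=2$, and we leave open whether the shortest possible time stays above a positive constant as $N\to\infty$.

Two other imperfections are easily bounded. An offset error $\delta$ in the two-atom sequence deflects the state by an angle of at most $|\delta|T$, so that $1-p\leq(\delta T)^2$. This is below $0.3~\%$ for $\delta=2\pi\times1$~Hz in the above example. Furthermore, if the atoms are independently thermal, each with a ground state population $p_0$, our sequence gives $p\geq(1-\epsilon)p_0^N$. No unitary manipulation can exceed $p_0^N$, the largest eigenvalue of the initial density matrix.

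In conclusion, we have shown that any number of identical bosons can be inserted into the ground state of one well, with an arbitrarily small error, within a bounded multiple of the interaction time $\hbar/U$. For two atoms, the shortest time is $\pi\hbar/(2U)$, and three pulses approach it. This sequence could supply the ground state pairs needed to build single homonuclear molecules. Since the Hamiltonian (\ref{eq:H}) is real, our sequences can also be run in reverse, where they split a known number of atoms into a string with exactly one atom per well.

\end{document}
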